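\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}

\renewcommand{\subset}{\subseteq}
\newcommand{\rest}{\restriction}
\newcommand\lto{\longrightarrow}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Erel{\mathrel{E}}
\newcommand\Frel{\mathrel{F}}
\newcommand\Srel{\mathrel{S}}
\newcommand\Shat{\mathrel{\widehat{S}}}
\newcommand\FD{\mathrel{F^\Delta}}
\newcommand{\set}[2]{ \left\{ #1 :\, #2 \right\} }
\newcommand{\seqq}[2]{ \left\langle #1 :\, #2\right\rangle }

\title[Strong ergodicity between $\Gamma$-jumps]{A direct proof of strong ergodicity between $\Gamma$-jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

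\begin{document}

\begin{abstract}
Shani determined the pairs of countable groups $\Gamma,\Delta$ for which the $\Gamma$-jump of an ergodic countable Borel equivalence relation has a non-trivial Borel homomorphism to the $\Delta$-jump of $E_\infty$. We give a short proof of this theorem, for category and measure at once, without forcing or symmetric models. It consists of two applications of one lifting lemma, which follows from the Baire category theorem and Fubini's theorem. On the way we recover his result that strong ergodicity passes to countable products.
\end{abstract}

\maketitle

\section{Introduction}

Fix Borel equivalence relations $E$ on $X$ and $F$ on $Y$, where $X$ and $Y$ are nonempty Polish spaces. We write $f\colon E\lto_B F$, and call $f$ a \textbf{homomorphism}, when $f\colon X\lto Y$ is Borel and carries $E$-related points to $F$-related points. It is a \textbf{reduction} if it also carries unrelated points to unrelated points. A relation whose classes are countable is called \textbf{countable}. An example is $E_\infty$, the orbit relation of the shift action of the free group $\mathbb{F}_2$ on $\{0,1\}^{\mathbb{F}_2}$.

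Call $E$ \textbf{generically ergodic} when its invariant Borel sets are all meager or comeager, and \textbf{generically $F$-ergodic} when each $f\colon E\lto_B F$ takes its values in one $F$-class on a comeager set. Given a Borel probability measure $\mu$ on $X$, replacing meager sets by null sets defines \textbf{$\mu$-ergodic} and \textbf{$(\mu,F)$-ergodic}. The preimage of an $F$-class under $f$ is Borel and $E$-invariant, so the comeager or conull set can always be taken Borel and invariant.

\subsection{Infinite products}
The \textbf{product} $\prod_{i\in I}E_i$ of countably many equivalence relations relates two sequences when they are related in every coordinate. When all the factors equal $E$ it is written $E^I$. The first step of our argument concerns homomorphisms out of such products, and it quickly gives the following.

\begin{prop}[Shani {\cite[Lemma 1.2]{Sha19}}]\label{prop;products}
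Let $F$ and $E_n$, $n\in\N$, be countable Borel equivalence relations, with a Borel probability measure $\mu_n$ on the domain of each $E_n$. The product $\prod_nE_n$ is $(\prod_n\mu_n,F)$-ergodic exactly when every $E_n$ is $(\mu_n,F)$-ergodic.
\end{prop}

\subsection{Homomorphisms between $\Gamma$-jumps}
A countable group $\Gamma$ acts on $X^\Gamma$ by the shift $(\gamma x)(\alpha)=x(\gamma^{-1}\alpha)$. The \textbf{$\Gamma$-jump} $E^{[\Gamma]}$, introduced by Clemens and Coskey \cite{CC22}, relates $x$ to $x'$ when $\gamma x\mathrel{E^\Gamma}x'$ for some $\gamma\in\Gamma$. Our purpose is to give a simple proof of the next theorem.

\begin{thm}[Shani {\cite[Theorem 1.3]{Sha19}}]\label{thm;main}
Suppose that the countable Borel equivalence relation $E$ is generically ergodic and has no comeager class. For countable groups $\Gamma$ and $\Delta$, these conditions are equivalent:
\begin{enumerate}
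\item $\Gamma$ admits a group homomorphism with finite kernel into $\tilde\Delta/H$, for some $H\trianglelefteq\tilde\Delta\leq\Delta$;
\item $E^{[\Gamma]}$ fails to be generically $E_\infty^{[\Delta]}$-ergodic.
\end{enumerate}
If instead $E$ is $\mu$-ergodic and has no conull class, then (1) holds exactly when $E^{[\Gamma]}$ fails to be $(\mu^\Gamma,E_\infty^{[\Delta]})$-ergodic.
\end{thm}

For example, (1) fails for $\Gamma=\Z^{n+1}$ and $\Delta=\Z^n$. This is how Shani showed that $E^{[\Z^{n+1}]}$ has no reduction to $E^{[\Z^n]}$.

\begin{remark}
The assumption on the classes of $E$ is left implicit in \cite{Sha19}, and it is necessary. If $E$ has a comeager class then so does $E^{[\Gamma]}$, and (2) fails even for $\Gamma=\Delta$. The same goes for a conull class. We use the assumption only for (1)$\implies$(2).
\end{remark}

The substantial implication is (2)$\implies$(1). For infinite $\Gamma$, Lemma~\ref{lem;lift} lifts a homomorphism $E^{[\Gamma]}\lto_B F^{[\Delta]}$ to a homomorphism $\bar f\colon E^\Gamma\lto_B F^\Delta$. The pairs $(\gamma,\delta)$ for which $\bar f(\gamma x)\FD\delta\bar f(x)$ almost everywhere form a subgroup of $\Gamma\times\Delta$, and this subgroup defines a group homomorphism $\Gamma\lto\tilde\Delta/H$. If its kernel is infinite, the same lemma applies to each coordinate of $\bar f$ and shows that $\bar f$ is trivial.

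\subsection{Earlier work}
The proof in \cite{Sha19} uses \cite{Sha21} to translate homomorphisms into definable sets in a symmetric model. It develops finite supports and indiscernibility in that model, and then constructs $\tilde\Delta$ and $H$ by coding the relative positions of minimal supports. In \cite{Sha22} Shani combines symmetric models with the pins of Larson and Zapletal \cite{LZ20} to treat iterated jumps. Allison and Panagiotopoulos \cite{AP21} prove by dynamical methods that jumps are generically ergodic with respect to actions of Polish groups with a two-sided invariant metric. That class of targets does not include $E_\infty^{[\Delta]}$ for infinite $\Delta$.

Several ideas below come from earlier work. Obtaining the group homomorphism by matching shifts of $\Gamma$ with shifts of $\Delta$ is Shani's idea. Lemma~\ref{lem;finite} is a Baire category argument of a familiar kind, close to Hjorth's orbit continuity lemma \cite[Lemma 3.17]{Hjo00}. It replaces the analysis of supports in \cite[Section 3]{Sha19}. A related fact from \cite{LZ20}, that an $F^{[\Delta]}$-pin is an $F^\Delta$-pin below some condition, is used in \cite{Sha22}. When $S$ is equality, Lemma~\ref{lem;lift} is essentially the $E_\infty$-ergodicity of $\Gamma$-jumps, due to \cite{CC22} for category and to \cite{Sha19} for measure. The function $P$ in its proof is modeled on the coding functions of those two papers, and moving a finite set of coordinates by a shift is also central in \cite{Sha19} and \cite{AP21}.

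The simplification comes from proving Lemma~\ref{lem;lift} for a general $S$. One lemma then gives both the group homomorphism and the finiteness of its kernel, and no minimal supports are needed. We do not address the results of \cite{Sha19} on $E_\Pi$ or on choice principles.

\section{Preliminaries}

We treat category and measure together. In the first setting \textbf{small} means meager, and products carry the product topology. In the second it means null, and products carry the product measure. A set is \textbf{large} if its complement is small, and ``almost all'' refers to a large set. An equivalence relation is \textbf{ergodic} if each invariant Borel set is small or large. An invariant Borel map into a Polish space is then constant almost everywhere, as one sees by pulling back a countable base. The shift on $X^\Gamma$ preserves small sets and preserves the relation $E^\Gamma$.

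Apart from the Baire category theorem, we use only the following classical results.

\begin{fact}[{\cite{FM77}, \cite[Proposition 1.8]{DJK94}}]\label{fact;cber}
Every countable Borel equivalence relation is induced by a Borel action of a countable group, and admits a reduction to $E_\infty$.
\end{fact}

\begin{fact}[{See \cite[8.41, 16.1 and Section 17]{Kec95}}]\label{fact;fubini}
Let $A\subset Z\times W$ be Borel, where $Z$ and $W$ are Polish. The set of $z$ for which the section $A_z$ is large is Borel, and it is large if and only if $A$ is large.
\end{fact}
We call the last equivalence Fubini's theorem in both settings.

\begin{fact}[{Zero-one law, see \cite[8.47 and Section 17]{Kec95}}]\label{fact;01}
A Borel subset of a countable product of Polish spaces which is closed under changing finitely many coordinates is small or large.
\end{fact}

\begin{lem}[Folklore]\label{lem;ergodic}
A product of countably many ergodic equivalence relations is ergodic.
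\end{lem}
\begin{proof}
Number the coordinates $0,1,\dots$, and let $A_0$ be an invariant Borel set. Put $x$ in $A_{n+1}$ if almost every replacement of its $n$th coordinate gives a point of $A_n$. By induction $A_n$ is Borel, is invariant, and does not depend on the coordinates below $n$. Each section of $A_n$ along the $n$th coordinate is invariant, hence small or large, so $A_n\triangle A_{n+1}$ is small by Fubini's theorem. For a finite product the last $A_n$ is empty or everything. For an infinite product $A_0$ differs by a small set from $\bigcup_m\bigcap_{n\geq m}A_n$, to which Fact~\ref{fact;01} applies.
\end{proof}

Whenever we take the ``first'' element of a countable set with some property, we refer to an enumeration fixed in advance.

\section{Homomorphisms from countable products}

\begin{defn}\label{defn;Shat}
Let $S$ be a Borel equivalence relation on a Polish space $W$. Let a countable group $\Sigma$ act on $W$ by Borel maps, so that $w\Srel w'$ implies $\sigma w\Srel\sigma w'$ for all $\sigma\in\Sigma$. Define the Borel equivalence relation $\widehat S$ by
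\[
w\Shat w'\iff(\exists\sigma\in\Sigma)\ \sigma w\Srel w'.
\]
\end{defn}

\begin{ex}\label{ex;two}
Let $F$ be a countable Borel equivalence relation.
\begin{enumerate}
\item If $S$ is equality and the action of $\Sigma$ induces $F$, then $\widehat S=F$.
\item If $S=F^\Delta$ and $\Sigma=\Delta$ acts by the shift, then $\widehat S=F^{[\Delta]}$.
\end{enumerate}
\end{ex}

\begin{lem}\label{lem;finite}
Let $R=\prod_{i\in I}E_i$ be a countable product of ergodic countable Borel equivalence relations, and let $f\colon R\lto_B\widehat S$. There are a finite $s\subset I$ and $f_1\colon R\lto_B\widehat S$ such that $f_1(x)\Shat f(x)$ for almost all $x$, and such that for all $x,x'$,
\[
x\mathrel{R}x'\ \text{ and }\ x\rest s=x'\rest s\quad\implies\quad f_1(x)\Srel f_1(x').
\]
\end{lem}
\begin{proof}
Choose countable discrete groups $\Lambda_i$ with Borel actions inducing the $E_i$. The coordinatewise action of the Polish group $G=\prod_i\Lambda_i$ is Borel and induces $R$. For finite $s\subset I$ let $G_s=\set{g\in G}{g(i)=1\text{ for all }i\in s}$. These are open normal subgroups, and their cosets form a countable base for $G$. On $G$ we use Baire category, even in the measure setting.

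Say that such a coset $U$ \textbf{decides} $x$ if a single $S$-class contains $f(gx)$ for comeagerly many $g\in U$. This class is unique, and we denote it by $c(U,x)$. For each $x$, the countably many Borel sets
\[
\set{g\in G}{f(gx)\Srel\sigma f(x)},\qquad\sigma\in\Sigma,
\]
cover $G$. By the Baire category theorem one of them is comeager in some coset, so every $x$ is decided by some coset. Also, whenever $U$ decides $x$, the class $c(U,x)$ contains some $\sigma f(x)$. For fixed $U$ and $\sigma$, the condition ``$U$ decides $x$ and $\sigma f(x)\in c(U,x)$'' is Borel in $x$ by Fact~\ref{fact;fubini}.

Right multiplication by $h\in G$ is a homeomorphism from $U$ onto $Uh$. Therefore
\begin{equation}\label{eq;translate}
U\text{ decides }hx\iff Uh\text{ decides }x,\quad\text{and then }c(U,hx)=c(Uh,x).
\end{equation}
It follows that the Borel set $C_s$ of points decided by some coset of $G_s$ is $R$-invariant. The countably many sets $C_s$ cover the space, so by Lemma~\ref{lem;ergodic} we may fix $s$ with $C_s$ large.

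For $x\in C_s$, let $U$ be the first coset of $G_s$ deciding $x$, let $\sigma$ be first with $\sigma f(x)\in c(U,x)$, and put $f_1(x)=\sigma f(x)$. Off $C_s$ let $f_1$ be constant. Then $f_1\colon R\lto_B\widehat S$, and $f_1(x)\Shat f(x)$ on $C_s$.

Suppose $x,x'\in C_s$ are $R$-related and agree on $s$. Then $x'=hx$ for some $h\in G_s$, and $Uh=U$ for every coset $U$ of $G_s$. By \eqref{eq;translate}, the same coset and the same $S$-class are chosen for $x$ and for $x'$. Thus $f_1(x)\Srel f_1(x')$.
\end{proof}

The next proof is not needed for Theorem~\ref{thm;main}.

\begin{proof}[Proof of Proposition~\ref{prop;products}]
If the product is $F$-ergodic then so is each factor, by composing homomorphisms with a projection. For the converse we may assume that $F$ has two inequivalent points. Sending an invariant Borel set to one and its complement to the other shows that each $E_n$ is ergodic.

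Given $f\colon\prod_nE_n\lto_B F$, take $s$ and $f_1$ from Lemma~\ref{lem;finite}, using Example~\ref{ex;two}(1). View $f_1$ as a function of finitely many variables: the coordinates $x(n)$ for $n\in s$, and the tail $x\rest(\N\setminus s)$. When all variables but one are fixed, $f_1$ lies almost everywhere in one $F$-class. This holds for the coordinates by hypothesis, and for the tail by Lemma~\ref{lem;ergodic}. Now pass from $x$ to $x'$ one variable at a time. By Fubini's theorem, for almost all $(x,x')$ no step changes the $F$-class, so $f_1(x)\Frel f_1(x')$. Fixing a suitable $x'$ shows that $f_1$, and hence $f$, lies almost everywhere in one $F$-class.
\end{proof}

\section{Application to the $\Gamma$-jumps}

Throughout this section $E$ is an ergodic countable Borel equivalence relation on $X$, and $\Gamma,\Delta$ are countable groups. We first use the shift to remove the finite set $s$ from Lemma~\ref{lem;finite}.

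\begin{lem}[Lifting lemma]\label{lem;lift}
Let $S$ and $\Sigma$ be as in Definition~\ref{defn;Shat}, and let $f\colon E^\Gamma\lto_B\widehat S$. Assume there are infinitely many $\gamma\in\Gamma$ such that $f(\gamma x)\Shat f(x)$ for almost all $x$. Then there is $\bar f\colon E^\Gamma\lto_B S$ with $\bar f(x)\Shat f(x)$ for almost all $x$.
\end{lem}
\begin{proof}
Take $s$ and $f_1$ from Lemma~\ref{lem;finite}. Choose $\gamma$ as in the hypothesis outside the finite set $ss^{-1}$, so that $\gamma^{-1}s$ is disjoint from $s$. Put $f_2(x)=f_1(\gamma x)$. Then $f_2\colon E^\Gamma\lto_B\widehat S$, and for almost all $x$,
\[
f_2(x)\Shat f(\gamma x)\Shat f(x)\Shat f_1(x).
\]
Write $x=(a,b)\in X^s\times X^{\Gamma\setminus s}$. Since $(\gamma x)\rest s$ depends only on $b$, whenever $a\mathrel{E^s}a'$ and $b\mathrel{E^{\Gamma\setminus s}}b'$ we have
\begin{equation}\label{eq;halves}
f_1(a,b)\Srel f_1(a,b')\qquad\text{and}\qquad f_2(a,b)\Srel f_2(a',b).
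\end{equation}
We will correct $f_1$ to agree with $f_2$ on one slice $b=b_0$, and apply the same correction on almost every slice.

Let $\Lambda$ be a countable group with a Borel action inducing $E^s$, and define
\[
P(a,b)=\set{(\sigma,\lambda,\sigma',\lambda')\in(\Sigma\times\Lambda)^2}{\sigma f_1(\lambda a,b)\Srel\sigma'f_1(\lambda'a,b)}.
\]
This is a Borel map into the Polish space of subsets of $(\Sigma\times\Lambda)^2$. For each $a$, the map $b\mapsto P(a,b)$ is $E^{\Gamma\setminus s}$-invariant by \eqref{eq;halves}, so it is constant almost everywhere by Lemma~\ref{lem;ergodic}. Hence almost all triples $(a,b,b_0)$ satisfy
\begin{equation}\label{eq;slice}
P(a,b)=P(a,b_0)\qquad\text{and}\qquad f_1(a,b_0)\Shat f_2(a,b_0).
\end{equation}
By Fubini's theorem, fix $b_0$ such that the Borel set $C$ of pairs $(a,b)$ satisfying \eqref{eq;slice} is large.

The set $C$ is $E^\Gamma$-invariant. Indeed, moving $b$ within its class does not change $P(a,b)$. Replacing $a$ by $\lambda_0a$, for $\lambda_0\in\Lambda$, moves $P(a,b)$ and $P(a,b_0)$ by the same permutation of $(\Sigma\times\Lambda)^2$. It also preserves the second condition in \eqref{eq;slice}, because $f_1$ and $f_2$ are homomorphisms to $\widehat S$.

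For $(a,b)\in C$, let $\sigma_a$ be the first element of $\Sigma$ with $\sigma_af_1(a,b_0)\Srel f_2(a,b_0)$, and put
\[
\bar f(a,b)=\sigma_af_1(a,b).
\]
Off $C$ let $\bar f$ be constant. Then $\bar f$ is Borel and $\bar f(x)\Shat f(x)$ almost everywhere. Suppose that $(a,b),(a',b')\in C$ are $E^\Gamma$-related. By \eqref{eq;halves},
\[
\sigma_af_1(a,b_0)\Srel f_2(a,b_0)\Srel f_2(a',b_0)\Srel\sigma_{a'}f_1(a',b_0).
\]
As $a'\in\Lambda a$ and $P(a,b)=P(a,b_0)$, the two outer terms remain $S$-related when $b_0$ is replaced by $b$. Using \eqref{eq;halves} once more,
\[
\bar f(a,b)=\sigma_af_1(a,b)\Srel\sigma_{a'}f_1(a',b)\Srel\sigma_{a'}f_1(a',b')=\bar f(a',b').\qedhere
\]
\end{proof}

We now prove Theorem~\ref{thm;main}, beginning with (1)$\implies$(2). The map below combines the constructions for finite kernels in \cite{Sha19} and for subgroups and quotients in \cite{CC22}.

\begin{prop}\label{prop;construction}
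Assume that $E$ has no large class, that $H\trianglelefteq\tilde\Delta\leq\Delta$, and that $\varphi\colon\Gamma\lto\tilde\Delta/H$ is a group homomorphism with finite kernel $K$. Then there is a homomorphism $E^{[\Gamma]}\lto_B E_\infty^{[\Delta]}$ under which every class has small preimage.
\end{prop}
\begin{proof}
Shrink $\tilde\Delta$ so that $\varphi$ is onto, and for $\delta\in\tilde\Delta$ choose $t_\delta\in\Gamma$ with $\varphi(t_\delta)=\delta H$. Let $F$ be the relation $E^{[K]}$ on $X^K$, extended by a new isolated point $\ast$ in a class of its own. As $K$ is finite, $F$ is a countable Borel equivalence relation. A reduction of $F$ to $E_\infty$, applied in each coordinate, reduces $F^{[\Delta]}$ to $E_\infty^{[\Delta]}$. So it is enough to find such a homomorphism into $F^{[\Delta]}$. Define
\[
f(x)(\delta)=\begin{cases}\seqq{x(t_\delta k)}{k\in K}&\text{if }\delta\in\tilde\Delta,\\ \ast&\text{otherwise.}\end{cases}
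\]

Suppose $x'\mathrel{E^\Gamma}\gamma x$, and write $\varphi(\gamma)=\varepsilon H$. For $\delta\in\tilde\Delta$ there is $k_\delta\in K$ with $\gamma^{-1}t_\delta=t_{\varepsilon^{-1}\delta}k_\delta$. For all $k\in K$ we then have
\[
f(x')(\delta)(k)\Erel x(\gamma^{-1}t_\delta k)=f(x)(\varepsilon^{-1}\delta)(k_\delta k).
\]
Thus $f(x')(\delta)\Frel f(x)(\varepsilon^{-1}\delta)$. For $\delta\notin\tilde\Delta$ both sides equal $\ast$. So $f(x')\FD\varepsilon f(x)$, and $f$ is a homomorphism.

If $f(x')\mathrel{F^{[\Delta]}}f(x)$ then $x'(1)$, being an entry of $f(x')(1)$, is $E$-related to some coordinate of $x$. By ergodicity all $E$-classes are small, so for fixed $x$ the set of such $x'$ is small.
\end{proof}

The implication (2)$\implies$(1) is the case $F=E_\infty$ of the next proposition.

\begin{prop}\label{prop;rigidity}
Assume that condition (1) of Theorem~\ref{thm;main} fails, and let $F$ be a countable Borel equivalence relation. Then every $f\colon E^{[\Gamma]}\lto_B F^{[\Delta]}$ maps a large set into one $F^{[\Delta]}$-class.
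\end{prop}
\begin{proof}
The group $\Gamma$ is infinite, since otherwise the trivial group homomorphism would witness (1). By Lemma~\ref{lem;lift} and Example~\ref{ex;two}(2), there is $\bar f\colon E^\Gamma\lto_B F^\Delta$ with $\bar f(x)\mathrel{F^{[\Delta]}}f(x)$ almost everywhere. The Borel sets
\[
A_{\gamma,\delta}=\set{x\in X^\Gamma}{\bar f(\gamma x)\FD\delta\bar f(x)}
\]
are $E^\Gamma$-invariant, so each is small or large by Lemma~\ref{lem;ergodic}. Let
\[
L=\set{(\gamma,\delta)\in\Gamma\times\Delta}{A_{\gamma,\delta}\text{ is large}}.
\]
This is a subgroup of $\Gamma\times\Delta$, because it contains $(1,1)$ and
\[
A_{\gamma^{-1},\delta^{-1}}=\gamma A_{\gamma,\delta},\qquad A_{\gamma',\delta'}\cap(\gamma')^{-1}A_{\gamma,\delta}\subset A_{\gamma\gamma',\delta\delta'}.
\]
For each $\gamma$ we have $\bar f(\gamma x)\mathrel{F^{[\Delta]}}\bar f(x)$ almost everywhere, so $\bigcup_\delta A_{\gamma,\delta}$ is large. Hence $L$ projects onto $\Gamma$.

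As in Goursat's lemma, let $\tilde\Delta$ be the projection of $L$ to $\Delta$, and let $H=\set{\delta}{(1,\delta)\in L}$. Conjugating inside $L$ shows that $H$ is normal in $\tilde\Delta$. Setting $\varphi(\gamma)=\delta H$ for $(\gamma,\delta)\in L$ gives a well defined group homomorphism $\varphi\colon\Gamma\lto\tilde\Delta/H$, whose kernel is $K=\set{\gamma}{(\gamma,1)\in L}$. Since (1) fails, $K$ is infinite.

Fix $\xi\in\Delta$. The map $x\mapsto\bar f(x)(\xi)$ is a homomorphism from $E^\Gamma$ to $F$, and for each $\gamma\in K$ we have $\bar f(\gamma x)(\xi)\Frel\bar f(x)(\xi)$ almost everywhere. Apply Lemma~\ref{lem;lift} again, now with Example~\ref{ex;two}(1). It shows that this map is almost everywhere $F$-related to an $E^\Gamma$-invariant Borel map. By Lemma~\ref{lem;ergodic} the latter is almost everywhere equal to a constant $y_\xi$.

As $\Delta$ is countable, $\bar f(x)\FD\seqq{y_\xi}{\xi\in\Delta}$ for almost all $x$. Therefore $f$ maps a large set into the $F^{[\Delta]}$-class of $\seqq{y_\xi}{\xi\in\Delta}$.
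\end{proof}

Propositions \ref{prop;construction} and \ref{prop;rigidity} together prove Theorem~\ref{thm;main}, for both category and measure.

\end{document}
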